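\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Double log bumps for commutators]{A short proof of the sharp
two-weight inequality for commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 47B47}
\keywords{Commutators, two-weight inequalities, bump conditions}

\begin{abstract}
We give a short proof of the theorem of Cruz-Uribe and Moen that the
commutator $[b,T]$ of a $BMO$ function and a singular integral maps $L^p(v)$
into $L^p(u)$ when the pair $(u,v)$ satisfies a double log bump condition.
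We write the commutator as an integral of pieces of $T$, each acting between
two level sets of $b$. The John--Nirenberg inequality then reduces the
theorem to the single log bump inequality for $T$ itself. The reduction
uses no kernel estimates and applies to every $L^2$ bounded linear operator
which satisfies that inequality. An explicit example shows that the theorem
is sharp for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

The commutator of a linear operator $T$ with a function $b$ is
\[ [b,T]f=b\,Tf-T(bf). \]
When $T$ is a singular integral and $b\in BMO$, it is bounded on $L^p(\R^n)$,
$1<p<\infty$, by a theorem of Coifman, Rochberg and Weiss~\cite{CRW}. It is
more singular than $T$, and Cruz-Uribe and Moen~\cite{CM} measured the
difference in terms of two-weight inequalities. The purpose of this paper is
to give a simple proof of their main theorem.

\subsection*{Singular integrals}
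The conditions on the weights are expressed through the bump constant
\[ [u,v]_{p,A,B}=\sup_Q\|u^{1/p}\|_{A,Q}\,\|v^{-1/p}\|_{B,Q}, \]
where $A$ and $B$ are Young functions and $Q$ runs over all cubes. (See
Section~\ref{section:prelim} for definitions.) Our starting point, like that
of~\cite{CM}, is the earlier inequality for $T$ itself.

\begin{theorem}[\cite{CMP,L}]\label{thm:T}
Given $1<p<\infty$ and $\epsilon>0$, let
\[ A_0(t)=t^p\log(e+t)^{p-1+\epsilon},\qquad
   B_0(t)=t^{p'}\log(e+t)^{p'-1+\epsilon}. \]
Suppose that $T$ is a Calder\'on--Zygmund operator, or that it can be
approximated by dyadic singular integrals. Then there is a constant
$c=c(n,p,\epsilon,T)$ such that for every pair of weights $(u,v)$,
\begin{equation}\label{eqn:T}
\|Tf\|_{L^p(u)}\le c\,[u,v]_{p,A_0,B_0}\|f\|_{L^p(v)}.
\end{equation}
\end{theorem}

The dyadic case, which covers the Hilbert, Riesz and Ahlfors--Beurling
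transforms, is due to Cruz-Uribe, Martell and P\'erez~\cite{CMP}, and the
Calder\'on--Zygmund case to Lerner~\cite[Theorem~1.3]{L}. We prove the
commutator theorem in the following form, which contains
\cite[Theorem~1.3]{CM}.

\begin{theorem}\label{main}
Given $1<p<\infty$ and $\delta>0$, let
\[ A(t)=t^p\log(e+t)^{2p-1+\delta},\qquad
   B(t)=t^{p'}\log(e+t)^{2p'-1+\delta}. \]
Let $T$ be a linear operator, bounded on $L^2(\R^n)$, which satisfies
\eqref{eqn:T} with $\epsilon=\delta/2$ for all pairs of weights. In
particular, $T$ may be any operator in Theorem~\ref{thm:T}. If
$[u,v]_{p,A,B}<\infty$ and $b\in BMO$, then
\begin{equation}\label{eqn:main}
\|[b,T]f\|_{L^p(u)}\le c\,[u,v]_{p,A,B}\|b\|_{BMO}\|f\|_{L^p(v)}.
\end{equation}
For every $p$, this statement is false for the Hilbert transform if we take
$\delta=0$ in $A$ and $B$.
\end{theorem}

The proof rests on two observations. First, suppose that the values of $b$
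on two sets $E$ and $F$ are a distance $r$ apart. Then in every cube one of
these sets occupies a proportion which is exponentially small in $r$. On such
a set the spare logarithms in $A$ and $B$ are worth a factor
$(1+r)^{-\gamma}$ with $\gamma>1$, and so by \eqref{eqn:T} the operator
$\chi_ET\chi_F$ has norm $O((1+r)^{-\gamma})$. Second, $[b,T]$ is an integral
of operators of this kind. Inequality \eqref{eqn:main} then comes down to
$\int_0^\infty(1+r)^{-\gamma}\,dr<\infty$.

\subsection*{Earlier proofs}
The proof in~\cite{CM} uses \eqref{eqn:T} for maximal truncations of dyadic
singular integrals. In addition it needs an estimate for the local mean
oscillation of the commutator, two applications of Lerner's decomposition
formula, and a two-weight inequality for a product of maximal functions.

The simplest proof we know of in the literature starts from the sparse
domination theorem for commutators of Lerner, Ombrosi and
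Rivera-R\'{\i}os~\cite{LOR1}. It then bounds the two resulting sparse
operators, both of which depend on $b$, by means of the John--Nirenberg
inequality, generalized H\"older inequalities and Orlicz maximal operators.
See \cite[Theorem~1.1]{LOR2} and \cite[Corollary~1.3]{CMT}, and
also~\cite{IPT} for a related condition. Laukkarinen and Lorist~\cite{LL}
recently showed that a sparse bound for the commutator can be deduced from
one for $T$, by way of convex body domination.

In each of these approaches one first obtains a local description of $[b,T]$
and then repeats, with $b$ present, the two-weight argument that proves
Theorem~\ref{thm:T}. We dispense with both steps. The passage from
\eqref{eqn:T} to \eqref{eqn:main} involves no kernel, dyadic grid, stopping
time, maximal operator or duality.

The idea of deducing commutator bounds from weighted bounds for $T$ comes
from the conjugation method of~\cite{CRW}, which was applied to pairs of
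weights in~\cite{ABKP}. That method works for power bumps, but under a log
bump condition $e^{tb}u$ need not be locally integrable for any $t>0$. Our
substitute is modeled on the familiar fact that a matrix with enough
off-diagonal decay has a bounded commutator with the position operator; see,
for example,~\cite{GK}. Here the values of $b$ play the role of position.

\subsection*{Organization}
Section~\ref{section:prelim} contains definitions. In
Section~\ref{section:level} we prove the two observations above, and in
Section~\ref{section:proof} we combine them to get \eqref{eqn:main}. For
completeness, Section~\ref{section:T} recalls the known proof of
Theorem~\ref{thm:T}; a reader who accepts that theorem can skip it. The
example for $\delta=0$ is in Section~\ref{section:sharp}. The letter $c$
stands for a constant which may change at each occurrence and may depend on
$n$, $p$, $\delta$, $\epsilon$ and $T$.

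\section{Preliminaries}\label{section:prelim}

A pair of weights consists of measurable functions with $0\le u<\infty$ and
$0<v\le\infty$. As in~\cite{CM}, $v$ may be infinite on a set of positive
measure; functions in $L^p(v)$ vanish there, and $0\cdot\infty=0$. Our norm
inequalities are stated for $f\in L^\infty_c\cap L^p(v)$, where $L_c^\infty$
denotes the bounded functions of compact support. For these $f$ and
$b\in BMO$ we have $bf\in L^2$, so $[b,T]f$ is defined. The operators extend
to all of $L^p(v)$ by density. Cubes have sides parallel to the axes, and
$a_f(Q)=|Q|^{-1}\int_Qf\,dx$.

\subsection{Singular integrals and dyadic operators}
A Calder\'on--Zygmund operator is an $L^2$ bounded linear operator such that
$Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in L_c^\infty$ and $x\notin\supp f$. Here
$|K(x,y)|\le c|x-y|^{-n}$ and, for some $\eta>0$,
\[ |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le c\,\frac{|x-x'|^\eta}{|x-y|^{n+\eta}} \]
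whenever $|x-x'|\le|x-y|/2$.

A dyadic singular integral of order $\tau\ge1$ on a dyadic grid $\D$ has the
form $T^df=\sum_{Q\in\D}\langle f,h_Q\rangle g_Q$. The functions $h_Q$ and
$g_Q$ are supported on $Q$, have mean zero, are bounded by $|Q|^{-1/2}$, and
are constant on the dyadic subcubes of $Q$ of measure $2^{-\tau n}|Q|$. An
$L^2$ bounded linear operator $T$ can be approximated by dyadic singular
integrals if there is a family of them, of a fixed order, such that
$\|Tf\|_{L^p(u)}\le c\sup_{T^d}\|T^df\|_{L^p(u)}$ for all $u$ and $f$. These
definitions are needed only in Section~\ref{section:T}.

\subsection{Young functions}
A Young function is a continuous, convex, strictly increasing function $\Phi$
on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi(t)/t\to\infty$ as $t\to\infty$. The
associated norm on a cube $Q$ is
\[ \|w\|_{\Phi,Q}=\inf\Big\{\lambda>0:
   \frac1{|Q|}\int_Q\Phi(|w|/\lambda)\,dx\le1\Big\}. \]
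By convexity, if the mean of $\Phi(|w|)$ on $Q$ is at most $c$, where $c\ge1$,
then $\|w\|_{\Phi,Q}\le c$.

\subsection{Bounded mean oscillation}
We write $b\in BMO$ if
\[ \|b\|_{BMO}=\sup_Q\frac1{|Q|}\int_Q|b-a_b(Q)|\,dx<\infty. \]
The John--Nirenberg inequality~\cite{JN} provides $c_n,\kappa>0$, depending
only on $n$, such that if $\|b\|_{BMO}\le1$, then for every cube $Q$ and
every $r\ge0$,
\begin{equation}\label{eqn:JN}
|\{x\in Q:|b(x)-a_b(Q)|\ge r\}|\le c_ne^{-\kappa r}|Q|.
\end{equation}

\section{Estimates on the level sets of $b$}\label{section:level}

In this section and the next, $T$ and $(u,v)$ are as in Theorem~\ref{main},
the functions $A_0$ and $B_0$ are defined with $\epsilon=\delta/2$, and
\[ \gamma=1+\frac{\delta}{2\max(p,p')}. \]

\begin{lemma}\label{lemma:decay}
Let $b$ be real-valued with $\|b\|_{BMO}\le1$, and let $r\ge0$. If $E$ and
$F$ are measurable sets such that $|b(x)-b(y)|\ge2r$ for all $x\in E$ and
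$y\in F$, then
\[ \|\chi_E\,T(f\chi_F)\|_{L^p(u)}
   \le c\,(1+r)^{-\gamma}[u,v]_{p,A,B}\|f\chi_F\|_{L^p(v)}. \]
\end{lemma}

\begin{proof}
We first check that for all $t\ge0$,
\begin{equation}\label{eqn:young}
A_0\big((1+r)^\gamma t\big)\le c\,\big(A(t)+e^{\kappa r}\big).
\end{equation}
If $t^p\le e^{\kappa r/2}$, then the left-hand side is at most
$e^{\kappa r/2}$ times a fixed polynomial in $r$. Otherwise
$1+r\le c\log(e+t)$, and the left-hand side is at most
$ct^p\log(e+t)^{\gamma p+p-1+\delta/2}$. This is bounded by $cA(t)$ because
$\gamma p\le p+\delta/2$.

Fix a cube $Q$ and let $G=\{x\in Q:|b(x)-a_b(Q)|\ge r\}$. If $\|w\|_{A,Q}=1$,
then by \eqref{eqn:young} and \eqref{eqn:JN},
\[ \frac1{|Q|}\int_GA_0\big((1+r)^\gamma|w|\big)\,dx
   \le c+c\,e^{\kappa r}\frac{|G|}{|Q|}\le c. \]
Hence, for every $w$,
\begin{equation}\label{eqn:gain}
\|w\chi_G\|_{A_0,Q}\le c\,(1+r)^{-\gamma}\|w\|_{A,Q}.
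\end{equation}
Replacing $p$ by $p'$ gives the same inequality for $B_0$ and $B$.

Any two values of $b$ on $Q\setminus G$ differ by less than $2r$, so
$E\cap Q\subset G$ or $F\cap Q\subset G$. We can therefore apply
\eqref{eqn:gain} to one of the two factors on the left below. For the other
we use $A_0\le A$ or $B_0\le B$, and get
\[ \|u^{1/p}\chi_E\|_{A_0,Q}\,\|v^{-1/p}\chi_F\|_{B_0,Q}
   \le c\,(1+r)^{-\gamma}[u,v]_{p,A,B}. \]
The supremum over $Q$ of the left-hand side is $[u\chi_E,v_F]_{p,A_0,B_0}$,
where $v_F=v$ on $F$ and $v_F=\infty$ elsewhere. Now apply \eqref{eqn:T} to
the pair $(u\chi_E,v_F)$ and the function $f\chi_F$.
\end{proof}

Inequality \eqref{eqn:gain} is a simple instance of the usual way of
combining \eqref{eqn:JN} with H\"older's inequality in Orlicz spaces; compare
\cite[Theorem~1.2]{CMT}. The next lemma is an analog of the Calder\'on
reproducing formula, carried out in the range of $b$. For $\lambda\in\R$ and
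$r\in\R\setminus\{0\}$, let
\[ E_{\lambda,r}=\Big\{x\in\R^n:1\le\frac{b(x)-\lambda}{r}\le2\Big\}. \]

\begin{lemma}\label{lemma:formula}
If $b$ takes finitely many values, all of them real, and $f\in L^2(\R^n)$,
then almost everywhere
\[ [b,T]f=\frac1{\log(9/8)}\int_\R\int_\R
   \chi_{E_{\lambda,r}}\,T(f\chi_{E_{\lambda,-r}})\,\frac{d\lambda\,dr}{r}. \]
\end{lemma}

\begin{proof}
Let $\varphi=\chi_{[1,2]}$. For all $s,t\in\R$,
\begin{multline}\label{eqn:scalar}
\int_\R\int_\R\varphi\Big(\frac{s-\lambda}r\Big)
 \varphi\Big(\frac{\lambda-t}r\Big)\frac{d\lambda\,dr}r \\
 =(s-t)\int_1^2\!\!\int_1^2\frac{d\alpha\,d\beta}{(\alpha+\beta)^2}
 =(s-t)\log(9/8).
\end{multline}
Indeed, if $s=t$ the first integrand vanishes. If $s\ne t$, substitute
$\alpha=(s-\lambda)/r$ and $\beta=(\lambda-t)/r$, so that
$r=(s-t)/(\alpha+\beta)$ and
$d\alpha\,d\beta=(\alpha+\beta)r^{-2}\,d\lambda\,dr$.

By linearity we may assume that $f$ vanishes off a single set $\{b=t\}$. Then
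$[b,T]f(x)=(b(x)-t)Tf(x)$ and
$T(f\chi_{E_{\lambda,-r}})=\varphi((\lambda-t)/r)\,Tf$. The formula is thus
\eqref{eqn:scalar} with $s=b(x)$, multiplied by $Tf(x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section:proof}

Suppose first that $b$ is real-valued, takes finitely many values, and has
$\|b\|_{BMO}\le1$. For $r\neq0$ let
\[ S_rf=\frac1r\int_\R\chi_{E_{\lambda,r}}\,T(f\chi_{E_{\lambda,-r}})\,d\lambda. \]
For each $x$ we have $\int_\R\chi_{E_{\lambda,\pm r}}(x)\,d\lambda=|r|$.
Further, the values of $b$ on $E_{\lambda,r}$ and on $E_{\lambda,-r}$ differ
by at least $2|r|$. Hence, by Jensen's inequality, Lemma~\ref{lemma:decay}
and Fubini's theorem,
\begin{align*}
\|S_rf\|_{L^p(u)}^p
&\le\frac1{|r|}\int_\R
   \|\chi_{E_{\lambda,r}}\,T(f\chi_{E_{\lambda,-r}})\|_{L^p(u)}^p\,d\lambda\\
&\le c\,\frac{[u,v]_{p,A,B}^p}{(1+|r|)^{\gamma p}}\cdot\frac1{|r|}\int_\R
   \|f\chi_{E_{\lambda,-r}}\|_{L^p(v)}^p\,d\lambda\\
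&=c\,\frac{[u,v]_{p,A,B}^p}{(1+|r|)^{\gamma p}}\,\|f\|_{L^p(v)}^p.
\end{align*}
Since $\gamma>1$, Lemma~\ref{lemma:formula} and Minkowski's inequality give
\begin{equation}\label{eqn:simple}
\|[b,T]f\|_{L^p(u)}\le c\int_\R\|S_rf\|_{L^p(u)}\,dr
\le c\,[u,v]_{p,A,B}\|f\|_{L^p(v)}.
\end{equation}

For general $b$ we may assume, after taking real and imaginary parts and
rescaling, that $b$ is real-valued and $\|b\|_{BMO}\le1/3$. For integers
$k\ge3$ let $b_k$ be the function $\lfloor kb\rfloor/k$ truncated at heights
$\pm k$. It takes finitely many values, and
$|b_k(x)-b_k(y)|\le|b(x)-b(y)|+1/k$, so
$\|b_k\|_{BMO}\le2\|b\|_{BMO}+1/k\le1$. Moreover, $b_k\to b$ pointwise and
$|b_k|\le|b|+1$, so $b_kf\to bf$ in $L^2$. Thus a subsequence of $[b_k,T]f$
converges to $[b,T]f$ almost everywhere, and by Fatou's lemma
\eqref{eqn:simple} holds for $b$. This proves \eqref{eqn:main}. \qed

\begin{remark}
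The same argument gives the log bump case of the commutator estimate in
\cite[Theorem~1.1]{LOR2}. The proof of Lemma~\ref{lemma:decay} uses a double
bump on only one weight at a time, so $[u,v]_{p,A,B}$ can be replaced by
$[u,v]_{p,A,B_0}+[u,v]_{p,A_0,B}$. For the commutator of order $m$, integrate
against $r^{m-2}\,d\lambda\,dr$ in \eqref{eqn:scalar} to get a positive
multiple of $(s-t)^m$, replace $2p$ and $2p'$ by $(m+1)p$ and $(m+1)p'$ in
$A$ and $B$, and increase $\gamma$ by $m-1$. Because we spend part of
$\delta$, we make no claim about the general Young functions which are also
considered in \cite{CM,LOR2}.
\end{remark}

\section{Proof of Theorem \ref{thm:T}}\label{section:T}

Nothing in this section is new. The stopping time argument is that of Lerner
and Ombrosi~\cite[Theorem~2.2]{LO}, and the last step is from \cite{CMP,L}.

It is enough to consider a Calder\'on--Zygmund operator or a dyadic singular
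integral. Both are bounded on $L^2$ and of weak type $(1,1)$; in the dyadic
case the constants depend only on $n$ and $\tau$ (see~\cite{LPR}). Let
$Q^*=5\sqrt n\,Q$ in the first case and $Q^*=2^{\tau+1}Q$ in the second. If
$P$ is a dyadic cube and $\psi\in L_c^\infty$ vanishes on $P^*$, then
\begin{equation}\label{eqn:osc}
|T\psi(x)-T\psi(x')|\le c\inf_PM\psi\qquad\text{for a.e. }x,x'\in P,
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. In the first case this
follows from the smoothness of $K$ by summing over annuli, and in the second
case $T\psi$ is constant on $P$.

Fix $f,g\in L_c^\infty$ with $g\ge0$, and define
\[ \M(x)=\sup_{Q\ni x}a_{|f|}(Q)\,a_g(Q),\qquad
   I(Q)=\int_Q|T(f\chi_{Q^*})|\,g\,dx. \]
We claim that $I(Q)\le c\int_Q\M\,dx$ for every dyadic cube $Q$. Let
$a=a_{|f|}(Q^*)$. By the weak type inequalities, if $c_0$ is large the set
\[ \Omega=\{x\in Q:|T(f\chi_{Q^*})(x)|+M(f\chi_{Q^*})(x)>c_0a\} \]
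has measure at most $2^{-n-2}|Q|$. Let $P_j$ be the maximal dyadic subcubes
of $Q$ with $|P_j\cap\Omega|>2^{-n-1}|P_j|$. They cover almost all of
$\Omega$, and satisfy $\sum_j|P_j|\le|Q|/2$ and $|P_j\cap\Omega|\le|P_j|/2$.
In particular, $a_{|f|}(P_j^*)\le\inf_{P_j}M(f\chi_{Q^*})\le c_0a$. By the
weak type of $T$, it follows that $|T(f\chi_{P_j^*})|\le ca$ on at least
three quarters of $P_j$. Therefore $|T(f\chi_{Q^*\setminus P_j^*})|\le ca$ on
a subset of $P_j\setminus\Omega$ of positive measure, and so, by
\eqref{eqn:osc}, almost everywhere on $P_j$. This gives
\[ I(Q)\le ca\int_Qg\,dx+\sum_jI(P_j)
   \le c\int_{Q\setminus\bigcup_jP_j}\M\,dx+\sum_jI(P_j). \]
The claim follows by iteration. The remainder tends to zero, since the cubes
of the $N$th generation have total measure at most $2^{-N}|Q|$ and the $L^2$
bound gives $I(P)\le c\|f\|_\infty\|g\|_\infty|P|$. Covering $\supp g$ by
disjoint dyadic cubes $Q$ so large that $\supp f\subset Q^*$, we conclude
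that $\int|Tf|\,g\,dx\le c\int\M\,dx$.

Now take $g=u^{1/p}h$ with $h\ge0$ and $\|h\|_{L^{p'}}\le1$. Write
$M_\Phi w(x)=\sup_{Q\ni x}\|w\|_{\Phi,Q}$ and
$\bar\Phi(t)=\sup_{s>0}(st-\Phi(s))$. H\"older's inequality
$a_{|w_1w_2|}(Q)\le2\|w_1\|_{\Phi,Q}\|w_2\|_{\bar\Phi,Q}$ yields
\[ \M\le4\,[u,v]_{p,A_0,B_0}\,M_{\bar B_0}(fv^{1/p})\,M_{\bar A_0}h. \]
P\'erez~\cite{P95} proved that $M_\Phi$ is bounded on $L^p(\R^n)$ if
$\int_1^\infty\Phi(t)t^{-p-1}\,dt<\infty$. For large $t$ we have
$\bar B_0(t)\approx t^p\log(e+t)^{-1-(p-1)\epsilon}$, so $M_{\bar B_0}$ is
bounded on $L^p$, and in the same way $M_{\bar A_0}$ is bounded on $L^{p'}$.
Hence $\int|Tf|\,u^{1/p}h\,dx\le c\,[u,v]_{p,A_0,B_0}\|f\|_{L^p(v)}$. Taking
the supremum over all such $h$ with $u^{1/p}h\in L_c^\infty$ gives
\eqref{eqn:T}. \qed

\section{A sharp example}\label{section:sharp}

It remains to show that we cannot take $\delta=0$. In~\cite{CM} this is
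deduced, for integer $p$, from an example of P\'erez~\cite{P97} with weights
of the form $(u,M_\Phi u)$. The pair below is of the same type and works for
every $p$.

Let $n=1$, let $A(t)=t^p\log(e+t)^{2p-1}$, and let $B$ be any Young function.
Define
\[ u=\chi_{[0,1]},\qquad v(x)=A^{-1}(1+|x|)^{-p},\qquad
   b(x)=\log|x|\in BMO. \]
To bound $[u,v]_{p,A,B}$ we need only consider intervals $Q$ which meet
$[0,1]$. Let $R=\max(1,|Q|)$. Since $|Q\cap[0,1]|\le|Q|/R$, we have
$\|u^{1/p}\|_{A,Q}\le1/A^{-1}(R)$. For $x\in Q$ we have $1+|x|\le3R$, so
$v(x)^{-1/p}\le3A^{-1}(R)$ by the concavity of $A^{-1}$. Thus
$[u,v]_{p,A,B}\le3/B^{-1}(1)$.

Let $H$ be the Hilbert transform. If $f\in L_c^\infty$ is non-negative and
supported in $[e,\infty)$, then for $0<x<1$,
\[ [b,H]f(x)=\frac1\pi\int_e^\infty\frac{\log y-\log x}{y-x}\,f(y)\,dy
   \ge\frac1\pi\int_e^\infty\frac{\log y}{y}\,f(y)\,dy. \]
If $[b,H]$ were bounded from $L^p(v)$ to $L^p(u)$, the last integral would be
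at most a constant times $\|f\|_{L^p(v)}$. By duality, the function
$y^{-1}\log(y)\,v(y)^{-1/p}$ would then belong to $L^{p'}(e,\infty)$. However,
$v(y)^{-1/p}\approx y^{1/p}(\log y)^{-2+1/p}$ for $y\ge e$, and so
\[ \int_e^\infty\Big(\frac{\log y}{y}\,v(y)^{-1/p}\Big)^{p'}dy
   \approx\int_e^\infty\frac{dy}{y\log y}=\infty. \]
This proves the last assertion of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{ABKP} J. \'Alvarez, R. Bagby, D. Kurtz, and C. P\'erez,
\emph{Weighted estimates for commutators of linear operators},
Studia Math. {\bf 104} (1993), 195--209.

\bibitem{CRW} R. Coifman, R. Rochberg, and G. Weiss,
\emph{Factorization theorems for Hardy spaces in several variables},
Ann. of Math. {\bf 103} (1976), 611--635.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez,
\emph{Sharp weighted estimates for classical operators},
Adv. Math. {\bf 229} (2012), 408--441.

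\bibitem{CM} D. Cruz-Uribe and K. Moen,
\emph{Sharp norm inequalities for commutators of classical operators},
Publ. Mat. {\bf 56} (2012), 147--190.

\bibitem{CMT} D. Cruz-Uribe, K. Moen, and Q. M. Tran,
\emph{New oscillation classes and two weight bump conditions for
commutators}, arXiv:2103.06821.

\bibitem{GK} K. Gr\"ochenig and A. Klotz,
\emph{Noncommutative approximation: inverse-closed subalgebras and
off-diagonal decay of matrices}, Constr. Approx. {\bf 32} (2010), 429--466.

\bibitem{IPT} J. Isralowitz, S. Pott, and S. Treil,
\emph{Commutators in the two scalar and matrix weighted setting},
J. London Math. Soc. {\bf 106} (2022), 1--26.

\bibitem{JN} F. John and L. Nirenberg,
\emph{On functions of bounded mean oscillation},
Comm. Pure Appl. Math. {\bf 14} (1961), 415--426.

\bibitem{LPR} M. Lacey, S. Petermichl, and M. Reguera,
\emph{Sharp $A_2$ inequality for Haar shift operators},
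Math. Ann. {\bf 348} (2010), 127--141.

\bibitem{LL} A. Laukkarinen and E. Lorist,
\emph{Sparse domination implies convex body domination},
preprint, 2026, arXiv:2608.24802.

\bibitem{L} A. K. Lerner,
\emph{On an estimate of Calder\'on--Zygmund operators by dyadic positive
operators}, J. Anal. Math. {\bf 121} (2013), 141--161.

\bibitem{LO} A. K. Lerner and S. Ombrosi,
\emph{Some remarks on the pointwise sparse domination},
J. Geom. Anal. {\bf 30} (2020), 1011--1027.

\bibitem{LOR1} A. K. Lerner, S. Ombrosi, and I. P. Rivera-R\'{\i}os,
\emph{On pointwise and weighted estimates for commutators of
Calder\'on--Zygmund operators}, Adv. Math. {\bf 319} (2017), 153--181.

\bibitem{LOR2} A. K. Lerner, S. Ombrosi, and I. P. Rivera-R\'{\i}os,
\emph{On two weight estimates for iterated commutators},
J. Funct. Anal. {\bf 281} (2021), 109153.

\bibitem{P95} C. P\'erez,
\emph{On sufficient conditions for the boundedness of the Hardy--Littlewood
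maximal operator between weighted $L^p$-spaces with different weights},
Proc. London Math. Soc. {\bf 71} (1995), 135--157.

\bibitem{P97} C. P\'erez,
\emph{Sharp estimates for commutators of singular integrals via iterations
of the Hardy--Littlewood maximal function},
J. Fourier Anal. Appl. {\bf 3} (1997), 743--756.

\end{thebibliography}
\end{document}
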